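# Conjunctive Query Entailment for Two-Variable Logic with a Transitive Role

Claude

*Autonomous unpublished manuscript*

## Abstract

We study entailment of unions of conjunctive queries over ontologies in two-variable first-order logic with one transitive role $t$. This language extends the description logic $\mathcal S$, restricted to one transitive role, by inverses, nominals and all Boolean operations on roles. We show that if every cycle of the query consists of $t$-atoms, then entailment and finite entailment are decidable, and both are 2ExpSpace-complete. One other atom on a cycle of length four makes both problems undecidable.

## 1 Introduction

This paper asks how expressive an ontology can be when queries may form cycles over a transitive role. The problem is *query entailment*: does a union of conjunctive queries (UCQ) hold in every model of a knowledge base (KB)? *Finite entailment* asks the same about finite models. Two lines of work lead to the question.

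- For description logics without role negation, the problem is well understood. Ibáñez-García, Jung, Michielini and Murlak (2025) proved that it is 2ExpTime-complete for $\mathcal S$, and coNExpTime-complete if the query uses one transitive role. The core of their upper bound concerns queries over that role alone. Decidability extends to $\mathcal{SHOI}$ (Calvanese, Eiter and Ortiz 2009), also over finite models (Danielski and Kieroński 2019). These results rest on tree-like models.
- Boolean operations on roles, inverses and identity yield the two-variable logic $\mathrm{FO}^2$ (Lutz, Sattler and Wolter 2001). Here query entailment is undecidable (Rosati 2007), and with two transitive roles so is satisfiability (Kieroński 2005). With one transitive role, satisfiability was long open (Szwast and Tendera 2019). Finite satisfiability is in 3NExpTime (Pratt-Hartmann 2018), and a recent preprint places satisfiability in 2ExpSpace (arXiv:2612.26503).

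Between them lies query entailment for $\mathrm{FO}^2$ with one transitive role $t$, written $\mathrm{FO}^2[t]$. If $t$ is a causal order, such an ontology can say that any two writes are ordered, or that every request is concurrent with some audit. A query can then look for a fork followed by a join. Tree-like models no longer suffice, and to our knowledge no decidability result for cyclic queries was available.

Call a UCQ *$t$-cyclic* if its cycles use only $t$-atoms. This covers all queries over $t$ and concept names, and all queries whose underlying undirected graph is a forest, whatever roles they use.

**Theorem 1.** *For $\mathrm{FO}^2[t]$ KBs and $t$-cyclic UCQs, entailment and finite entailment are 2ExpSpace-complete.*

The restriction on cycles cannot be dropped (Theorem 2). The lower bound in Theorem 1 needs no query and is included to show optimality. The contribution is the upper bound.

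That bound does not follow from the one for satisfiability. Constructions for two-variable logic typically let many elements share a witness, and sharing creates cycles that a query can detect. We change a countermodel only in ways that admit a homomorphism back to it, up to elementary extension. There are three steps.

**Step 1.** Rebuild a countermodel so that witnesses in the order lie in a few shared places or in private trees.

**Step 2.** Summarize the trees by *tiles*. What remains is a *mosaic* with a linear layout of doubly exponential width.

**Step 3.** Search for such a mosaic using temporal logic.

Several ingredients come from earlier work. Protecting a few elements together with their witnesses goes back to the kings and court of Grädel, Kolaitis and Vardi (1997). Moving witnesses to extremal positions is used by Pratt-Hartmann (2018), and infinite sequences of shared witnesses by Szwast and Tendera (2019). The preprint cited above also encodes an order of cliques by a labelled line and applies temporal logic. Bounded-width countermodels are a general method of Feller et al. (2023). Our tiles play the role of those of Ibáñez-García et al. (2025), though their definition is different.

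Section 2 fixes notation and Section 3 gives the lower bounds. Section 4 carries out Step 1. Section 5 carries out Steps 2 and 3 and treats finite models.

## 2 Preliminaries

**Knowledge bases.** Signatures consist of concept names (unary) and role names (binary). The role name $t$ is transitive in every interpretation. A KB is an $\mathrm{FO}^2$ sentence, with equality allowed, together with an ABox of assertions $A(a)$ and $r(a,b)$. Distinct individuals denote distinct elements.

**Queries.** Conjunctive queries (CQs), UCQs, matches and entailment are defined as usual. The *graph* of a CQ is the simple undirected graph that joins distinct variables occurring in a common atom. A UCQ is *$t$-cyclic* if, in each of its CQs, no atom with a role other than $t$ gives an edge that lies on a cycle. A *$t$-query* is a Boolean UCQ whose only role is $t$.

**Types.** A sentence is in *normal form* if it is
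$$\varphi=\forall x\forall y\,(x\ne y\to\varphi_0)\ \wedge\ \bigwedge_{i=1}^m\forall x\exists y\,(x\neq y\wedge\varphi_i)$$
with $m\ge1$ and all $\varphi_i$ quantifier-free. Given $\varphi$ and a $t$-query $Q$, a *countermodel* is a model of $\varphi$ with no match of $Q$. "Exponential" means at most $2^{p(n)}$ for a fixed polynomial $p$, where $n=\|\varphi\|+\|Q\|$. "Doubly exponential" is analogous.

A *1-type* describes all atoms on one element, and a *2-type* all atoms on two distinct elements. Let $N$ be the number of 1-types. A 2-type is *admissible* if it satisfies $\varphi_0$ in both directions. It is *strict* if it contains exactly one of $t(x,y)$ and $t(y,x)$, and it then points *up* or *down*, respectively.

The *shape* of a pair consists of its two 1-types and the truth values of $t(x,y)$ and $t(y,x)$. A shape is admissible if some admissible 2-type has it. A *demand* is a pair $(x,i)$ with $x$ an element and $1\le i\le m$.

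**Cliques.** Two elements belong to the same *clique* if they are equal or $t$ holds between them in both directions. The role $t$ induces a strict partial order $<$ on cliques. We say that a clique *contains* the 1-types of its elements.

**Known results.** We use three facts.

**Fact A** (Szwast and Tendera 2019, small clique property). There is an exponential bound $s$ with the following property. In any countable model of $\varphi$, every clique can be replaced by one with at most $s$ elements and the same 1-types, keeping the order between cliques, so that the result is a model of $\varphi$.

The new model maps to the old one by a homomorphism for $t$ and the concept names. Hence countermodels remain countermodels.

**Fact B.** Satisfiability of temporal logic with strict *until* ($\mathsf U$) and *since* ($\mathsf S$) is in PSpace over the class of all linear orders (Rabinovich 2012), and over finite linear orders (Sistla and Clarke 1985).

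**Fact C.** If an $\mathcal{ALCO}$ KB has a model without a match of a given UCQ, it has a finite such model. This follows from finite controllability of the guarded fragment (Bárány, Gottlob and Otto 2014), since edges to and from nominals can be recorded by concept names.

## 3 Lower Bounds

We first show why cycles must be restricted. The proof is a grid encoding of the usual kind.

**Theorem 2.** *There is a fixed Boolean UCQ for which entailment and finite entailment over $\mathrm{FO}^2[t]$ are undecidable. The role atoms of each of its CQs form a cycle of three $t$-atoms and one other atom.*

*Proof.* Given a set of dominoes, let every element carry one domino and one colour $(i,j)\in\mathbb Z_4^2$. Call the element even or odd according to $i+j$. The ontology allows $t$ only from even to odd elements, so transitivity is vacuous. It defines $r(x,y)$ as $\neg t(x,y)\wedge\neg t(y,x)$.

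Write $h(x,y)$ if $x$ and $y$ are related by $t$ in some direction and the colour of $y$ is that of $x$ plus $(1,0)$. Define $v$ likewise with $(0,1)$. The ontology requires $h$- and $v$-successors, and matching dominoes along $h$ and $v$.

For each colour of $x$, the query contains the CQ $h(x,y)\wedge v(x,z)\wedge v(y,u)\wedge r(z,u)$. The colour of $x$ fixes the other colours and the directions of the three $t$-atoms.

In a model without a match, $h(x,y)$, $v(x,z)$ and $v(y,u)$ imply $h(z,u)$. So $\mathbb N^2$ maps into the model row by row and can be tiled. Conversely, a periodic tiling gives a finite such model on a torus with sides divisible by four. Domino sets with a periodic tiling and those with no tiling are recursively inseparable (Gurevich and Koryakov 1972). ∎

**Theorem 3.** *Both problems in Theorem 1 are 2ExpSpace-hard.*

*Proof.* Fix a deterministic machine that decides a 2ExpSpace-hard language. On input $w$ it uses fewer than $d-2$ cells, where $d=2^{2^k}$ and $k$ is polynomial in $|w|$. We build a sentence that has a finite model if $w$ is accepted, and no model otherwise.

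Write the run as $u_0u_1\ldots=\#C_0\#C_1\ldots$, with blocks of length $d$ and the halting configuration repeated. Let $u_{-2}$ and $u_{-1}$ be blank. There is a function $f$ with $u_{p+d}=f(u_{p-1},u_p,u_{p+1})$ for all $p\ge0$. Put
$$c_p=(p\bmod 3,\ \min(p,|w|+1),\ u_{p-2},\ u_{p-1},\ u_p).$$
A *colour* is any tuple of this format that does not mention the rejecting state. A colour *follows* another if its first two components are advanced and its letters are shifted by one. A colour is *final* if its last letter carries the accepting state.

Let $t$ be reflexive. Elements are *cells* or *bits*, and the elements of a clique agree on sort, colour and a *payload*. A clique of bits is a *token*. It stores numbers $\mathit{in},\mathit{out}<d$ with $\mathit{out}=\mathit{in}+1\bmod d$.

To enforce this, give each bit a $k$-bit address, an in-value, an out-value and a carry. Require a bit with the next address modulo $2^k$ in the same clique. Require agreement between equal addresses and the carry rules between consecutive ones. Flags shared by the clique express $\mathit{in}=0$ and $\mathit{in}=d-1$. The remaining axioms are as follows.

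1. Some cell has colour $c_0$, and such cells lie below all cells of other colours.
2. A cell is comparable with every element of another colour.
3. Every token is incomparable with some cell of its colour.
4. Every cell is incomparable with a token of its colour that has $\mathit{in}=0$. The token's payload is *init* for colour $c_0$, and otherwise $f$ of the colour's three letters.
5. Every token with $\mathit{in}\ne d-1$ and a non-final colour is incomparable with a token that has the same payload and a following colour.
6. Two bits with equal addresses are comparable if the colour of the second follows that of the first, and the in-value of the second differs from the out-value of the first.
7. A token with payload *init* has as its last letter the symbol of the first block indicated by its second component. A token with a letter as payload and $\mathit{in}=d-1$ has that letter as its last letter.

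All of this is an $\mathrm{FO}^2$ sentence of polynomial size.

Suppose $w$ is accepted, and let $c_P$ be the first final colour. Take one cell at each position $p\le P$. Take tokens $T_{q,p}$ at position $p$, with $\mathit{in}=p-q$, for $0\le q\le p\le\min(P,q+d-1)$. Objects at position $p$ have colour $c_p$, and $T_{q,p}$ has the payload that axiom 4 prescribes for $c_q$. Order objects by position, but leave objects at one position incomparable, and likewise $T_{q,p}$ and $T_{q,p+1}$. All objects at distance at least two are ordered, so the order is transitive. The axioms hold.

Conversely, take any model. Put two elements in the same *slot* if they have the same colour and the same cells of other colours below them. By axiom 2, incomparable elements of one colour share a slot. By axiom 3, every slot contains a cell.

Slots are linearly ordered in the following sense: all elements of an earlier slot lie below all cells of a later one, and all cells of the earlier slot lie below all elements of the later one. For different colours, compare one cell from each slot. For equal colours, use a cell of another colour that separates them. Hence incomparable elements lie in equal or adjacent slots. By axiom 1, there is a first slot, and it has colour $c_0$.

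Suppose the first $p+1$ slots have colours $c_0,\dots,c_p$, none of them final. By axioms 4 and 5, slot $p$ has an adjacent slot with a following colour. The residues modulo 3 show that this is its successor. By axioms 5 and 6, every token of slot $p$ with $\mathit{in}\neq d-1$ continues there with $\mathit{in}$ increased by one.

By axiom 7, the new last letter is $u_{p+1}$. This is enforced by the tokens started in slot $0$ if $p+1<d$, and by those started in slot $p+2-d$ otherwise. If $w$ were rejected, the induction would reach a colour that mentions the rejecting state. No such colour exists. ∎

## 4 Rebuilding a Countermodel

Fix $\varphi$ in normal form, a $t$-query $Q$, and a countable countermodel $\mathcal I_0$ whose cliques have at most $s$ elements. Every notion introduced for the upward direction has a downward dual, which we use without restating it.

### 4.1 Where Witnesses Can Be Found

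Two 1-types $\alpha,\beta$, possibly equal, are *dependent* if any two distinct cliques containing $\alpha$ and $\beta$, respectively, are comparable. A clique is *free* if it contains no dependent pair of 1-types.

For dependent $\alpha,\beta$ and any $\gamma$, the cliques containing all three form a chain $\mathrm{Ch}(\alpha,\beta,\gamma)$. Let $F_0$ consist of the cliques that, in some such chain, have fewer than $m$ members above them or fewer than $m$ below them. There are at most $2mN^3$ of these.

Let $\mathrm{Fr}(\alpha,\gamma)$ be the set of free cliques containing $\alpha$ and $\gamma$. The *$\gamma$-tracks* are the sets $\mathrm{Fr}(\alpha,\gamma)$ and $\mathrm{Ch}(\alpha,\beta,\gamma)\setminus F_0$. A track is *rising* if it is nonempty and any two of its members have a strict upper bound in it.

Let $A$ be a free clique containing $\alpha$. Each clique containing a 1-type dependent on $\alpha$ is strictly above or strictly below $A$. Write $\mathrm{Low}_\alpha(A)$ for the set of those below. For free cliques $A,B$ containing $\alpha$, any $Z\in\mathrm{Low}_\alpha(B)\setminus\mathrm{Low}_\alpha(A)$ satisfies $A<Z<B$. Therefore:

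$$\text{the sets }\mathrm{Low}_\alpha\text{ are nested, and }\mathrm{Low}_\alpha(A)\subsetneq\mathrm{Low}_\alpha(B)\text{ implies }A<B.\tag{1}$$

A free clique $Y$ containing $\gamma$ is *$\gamma$-top* if, for every $\alpha$ in $Y$, the set $\mathrm{Low}_\alpha(Y)$ is the largest value of $\mathrm{Low}_\alpha$ on $\mathrm{Fr}(\alpha,\gamma)$. The dual notion, *$\gamma$-bottom*, uses smallest values.

All these notions are first-order definable. So they make sense in every elementary extension of $\mathcal I_0$, as does the next lemma.

**Lemma 4.** *Suppose $A<Y$, where $Y\notin F_0$ contains $\gamma$. Then $A$ lies strictly below*

1. *a member of a rising $\gamma$-track, or*
2. *$m$ cliques of $F_0$ that contain $\gamma$, or*
3. *a $\gamma$-top clique.*

*Proof.* If $Y$ is not free, it belongs to a track $\mathrm{Ch}(\alpha,\beta,\gamma)\setminus F_0$. If this track has no greatest member, it is rising. Otherwise its greatest member has at least $m$ members of the chain above it, and all of them are in $F_0$.

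Let $Y$ be free and not $\gamma$-top. Pick $\alpha$ in $Y$ for which $\mathrm{Low}_\alpha(Y)$ is not largest. If there is no largest value, then $\mathrm{Fr}(\alpha,\gamma)$ is rising by (1). Otherwise replace $Y$ by a clique attaining the largest value. The new clique is strictly higher, by (1).

Every later clique in this process that contains $\alpha$ also attains the largest value. So each $\alpha$ is picked at most once, and the process ends in case 1 or case 3. ∎

### 4.2 Levels

By compactness, there is a chain of countable elementary extensions $\mathcal I_0\preceq\mathcal I_1\preceq\cdots$ with the following property. For each rising track $S$, the structure $\mathcal I_{\ell+1}$ contains $m$ distinct members of $S$ that are strictly above all members of $S$ in $\mathcal I_\ell$. We fix such members and call them the *$(S,\ell)$-markers*. The dual holds for falling tracks.

The union $\mathcal I$ of the chain is a countermodel. Cliques have bounded size, so they do not grow along the chain. If $\mathcal I_0$ is finite, then $\mathcal I=\mathcal I_0$ and there are no markers.

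Let $L_\ell$ be the set of cliques $A$ of $\mathcal I$ that satisfy the following condition and its dual:

> Whenever $S$ is a rising track, or the set of $\gamma$-top cliques for some $\gamma$, and $A$ is strictly below a member of $S$, then $A$ is strictly below a member of $S$ that lies in $\mathcal I_\ell$.

The sets $L_\ell$ increase with $\ell$. By elementarity, $L_\ell$ contains all cliques of $\mathcal I_\ell$. The *level* of $A$ is the least $\ell$ with $A\in L_\ell$. An $(S,\ell)$-marker has level exactly $\ell+1$, because it is below some member of $S$ but below none in $\mathcal I_\ell$.

Each $L_\ell$ is a Boolean combination of exponentially many upward or downward closed sets. Hence:

$$\text{along any chain, membership in }L_\ell\text{ changes at most exponentially often.}\tag{2}$$

### 4.3 The New Structure

Choose witness functions $w_1,\dots,w_m$ for $\varphi$ in $\mathcal I$ under which $\mathcal I_0$ is closed. Let $F$ consist of $F_0$ and of the cliques that hold witnesses of elements of cliques in $F_0$. The set $F$ has exponential size. Its members have level $0$, so none is a marker.

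The cliques of the new structure $\mathcal J$ are those of $\mathcal I$, called *originals*, together with *copies* that we create recursively. Let $\pi$ send each clique and each element to its source in $\mathcal I$. Every clique $Z$ has a level $\ell$, and we maintain $\pi(Z)\in L_\ell$.

For a demand $(x,i)$ with $x$ in $Z$, put $y=w_i(\pi x)$. We choose a *target*, and assign to the pair of $x$ and its target the 2-type of $(\pi x,y)$.

**(T1)** If $y$ is in $\pi(Z)$, the target is the corresponding element of $Z$.

**(T2)** Otherwise, the target is the original $y$ if one of the following holds: $Z$ is an original in $F$; the clique of $y$ is in $F$; the clique of $y$ is incomparable with $\pi(Z)$.

**(T3)** Otherwise, say $y$ is strictly above $\pi x$ and has 1-type $\gamma$. Apply Lemma 4 to $\pi(Z)$. The target is an element of 1-type $\gamma$, chosen as follows.

- In case 1, with track $S$, it lies in an $(S,\ell)$-marker.
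- In case 2, it lies in one of the $m$ cliques of $F_0$.
- In case 3, choose a $\gamma$-top clique in $\mathcal I_\ell$ strictly above $\pi(Z)$. Make a fresh copy of it, of level $\ell$, an *upper child* of $Z$. The target lies in this copy.

In the first two cases of (T3) there are at least $m$ candidates. We treat (T3) last and choose a candidate that is not yet a target of $x$. The copies form trees, each *anchored* at the original element whose demand created its root.

If $\mathcal I$ is finite, we choose in case 3 a maximal free clique containing $\gamma$. Such a clique is $\gamma$-top by (1). A chain holds at most one maximal and one minimal free clique for each $\gamma$. So an ascending path in a tree then has at most $2N$ nodes.

We now define a directed graph $G$. Its vertices are the cliques of $\mathcal J$ and some *auxiliary points*. It has the following links, together with their duals.

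**(L1)** $A\to B$, for originals $A<B$ that contain dependent 1-types, one in each.

**(L2)** $Z\to B$, for every original $B\in F$ and every clique $Z$ with $\pi(Z)<B$.

**(L3)** $Z\to W$, whenever $Z$ has level $\ell$, the clique $\pi(Z)$ is strictly below a member of a rising track $S$, and $W$ is an $(S,\ell)$-marker.

**(L4)** $Z\to Z'$, for every upper child $Z'$ of $Z$.

**(L5)** Suppose $\mathrm{Low}_\alpha$ has a largest value $V$ on $\mathrm{Fr}(\alpha,\gamma)$. Let $V'$ consist of the remaining cliques that contain a 1-type dependent on $\alpha$. Add auxiliary points $p^-,p^+$ and links $Z\to p^-\to Y\to p^+\to Z'$. Here $Y$ ranges over the copies of members of $\mathrm{Fr}(\alpha,\gamma)$ with value $V$, while $\pi(Z)\in V$ and $\pi(Z')\in V'$.

In $\mathcal J$, 1-types are inherited along $\pi$, and so is $t$ inside cliques. Between different cliques, $t$ holds along paths of $G$. At this stage, other roles are specified only inside cliques and on the pairs assigned above.

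**Lemma 5.**

1. *$G$ is acyclic, and $\mathcal J$ has no match of $Q$.*
2. *Distinct cliques containing dependent 1-types are comparable in $G$. If one of them is a copy, they are joined through an auxiliary point. All shapes in $\mathcal J$ are admissible.*
3. *The assigned 2-types fit the shapes of their pairs and do not clash.*

*Proof.* (1) Every link between cliques goes strictly upward under $\pi$, and so does every passage through an auxiliary point. For (L3) this uses $\pi(Z)\in L_\ell$. Thus $G$ is acyclic, and $\pi$ is a homomorphism for $t$ and the concept names.

(2) For two originals, use (L1). A copy has a $\gamma$-top or $\gamma$-bottom source for some $\gamma$. So (L5) or its dual applies to it, for each of its 1-types.

A comparable pair of elements in $\mathcal J$ has the shape of its image. An incomparable pair has 1-types that are not dependent, so its shape also occurs in $\mathcal I$.

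(3) The shapes are right by part 1 and links (L2)–(L4). The assignments of (T1) and (T2) are inherited from $\mathcal I$, so they agree with one another. A target $z$ chosen by (T3) for an element $x$ of level $\ell$ is distinct from the other targets of $x$. It remains to show that $x$ is not a target of $z$. Note that $x$ is strictly comparable with $z$, and that $x$ does not lie in an original from $F$.

- If $z$ lies in an original from $F_0$, all its targets lie in $F$.
- If $z$ is in a marker, its strictly comparable targets lie in $F$ or have level greater than $\ell$.
- If $z$ is in a child, its strictly comparable targets lie in $F$, in markers of level $\ell+1$, or in its own children.

In each case $x$ is excluded. ∎

## 5 Upper Bounds

### 5.1 Removing ABoxes and Non-Transitive Atoms

**Lemma 6.** *Apart from a test of one-element interpretations, (finite) non-entailment of $t$-cyclic UCQs reduces in polynomial time to the existence of a (finite) countermodel for a normal-form sentence and a $t$-query.*

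*Proof.* Represent individuals by disjoint singleton concepts, and express the ABox in $\mathrm{FO}^2$. Bind answer variables by atoms over these concepts. Replace atoms $r(x,x)$ by fresh concept names.

Every remaining atom with a role other than $t$ lies on a bridge $\{x,y\}$ of the graph of its CQ $q$. So $q=q_1\wedge\beta(x,y)\wedge q_2$, where $\beta$ collects the role atoms on the bridge. The parts $q_1$ and $q_2$ share no variable, with $x$ on the side of $q_1$ and $y$ on the side of $q_2$.

Take fresh concept names $B_1,B_2$. Replace $q$ by the two CQs $q_1\wedge B_1(x)$ and $q_2\wedge B_2(y)$, and add the axiom
$$\forall x\forall y\,(\beta(x,y)\to B_1(x)\vee B_2(y)).$$
Under this axiom, a match of $q$ yields a match of one of the new CQs. Conversely, if $q$ has no match, interpret $B_j$ as the set of elements at which $q_j$ has no match.

Repeat until only $t$-atoms remain. Then pass to normal form, which only requires adding predicates (Grädel, Kolaitis and Vardi 1997). ∎

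### 5.2 Tiles and Mosaics

The trees of $\mathcal J$ meet the rest of the structure at only exponentially many points, which we call *hubs*. Fix a set $H$ of *hub names* containing a name *self*. Its size is exponential and large enough for the use made of it in Section 5.3.

**Pieces.** A *clique tree* is a rooted tree whose nodes are disjoint finite cliques. Every child is upper or lower, and every node $v$ has sets $U(v),D(v)\subseteq H$. Write $v<v'$ if the tree path from $v$ to $v'$ is nonempty and goes up at every edge.

We view such a tree as a structure on the elements of its nodes. It has:

- the relation $<$, and the relation $t$, which holds as given inside nodes and along $<$;
- the concept names, and a predicate for each 1-type;
- predicates $U_h$ and $D_h$, true in the nodes $v$ with $h\in U(v)$ and $h\in D(v)$, respectively;
- a predicate $\uparrow$, true in the root and the nodes above it, and its dual $\downarrow$.

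A *piece* is a Boolean CQ over these symbols with at most $2\|Q\|+3$ atoms. Up to renaming, there are exponentially many pieces. The *profile* of a tree is the set of pieces that match in it.

A match distributes its variables among the root and the child subtrees. A binary atom joining two of these parts holds exactly when both of the following do:

- its first variable is in the root, or satisfies $\downarrow$ in a lower subtree;
- its second variable is in the root, or satisfies $\uparrow$ in an upper subtree.

Similarly, $\uparrow$ holds at an element of a subtree exactly when the subtree is upper and $\uparrow$ holds there, and dually for $\downarrow$. So each subtree is asked to match one piece, no larger than the original one.

This defines a monotone operator $\mathrm{comp}$, computable in exponential time. It obtains the profile of a tree from its root and from the directions and profiles of its child subtrees. Suppose each node is annotated with a set of pieces that includes $\mathrm{comp}$ of its children's annotations. By induction on the depth of a match, each annotation then includes the profile of its subtree.

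**Definition 7.** A *tile* consists of the following data.

- A clique $C$ of at most $s$ elements, with admissible 2-types on all pairs.
- Sets $U,D\subseteq H$, and a *rank* in $\{1,\dots,2N\}$.
- A set $\Pi$ of pieces. It contains no piece $\alpha(y)\wedge y<y'\wedge\beta(y')$ that describes an inadmissible shape.
- For each $c\in C$ and $i\le m$, an admissible 2-type $\mu_{c,i}$ that satisfies $\varphi_i$ and starts with the 1-type of $c$, together with a *mode*. In *inner* mode, $\mu_{c,i}$ is realized from $c$ within $C$. In *child* mode, it is strict. The third mode is *outer*.

A set $\Theta$ of tiles is *closed* if each of its tiles can be given one child from $\Theta$ per child-mode demand, subject to these conditions:

- the child contains the second 1-type of $\mu_{c,i}$, and is upper or lower as $\mu_{c,i}$ points;
- on going up an edge, $U$ can only shrink and $D$ can only grow;
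- $\Pi$ includes $\mathrm{comp}$ of the children's sets of pieces.

It is *ranked* if the children can be chosen so that ranks also strictly increase on going up an edge.

There are doubly exponentially many tiles.

**Candidates.** A *candidate* consists of:

- a preordered set $(P,\le)$ of *points*;
- a nonempty subset $R\subseteq P$ of *real* points, each with a 1-type;
- functions $h:R\to P$ for $h\in H$, with *self* the identity;
- a closed set $\Theta(x)$ of tiles for each $x\in R$;
- admissible 2-types *labelling* some pairs of distinct real points, with converse pairs labelled conversely.

Between distinct real points, $t$ is $\le$. Loops are given by the 1-types.

An *item* is a real point, or a *tile item* $(x,\kappa)$ with $\kappa\in\Theta(x)$. For a real point, put $U[x]=D[x]=\{x\}$. For a tile item, put $U[x,\kappa]=\{h(x):h\in U\}$, where $U$ comes from $\kappa$, and define $D[x,\kappa]$ likewise.

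Write $a\trianglelefteq b$ if some point of $U[a]$ is $\le$ some point of $D[b]$. For an element of $a$ and an element of $b$, the *hub shape* consists of their 1-types and the truth values of $a\trianglelefteq b$ and $b\trianglelefteq a$.

**Splittings.** A *splitting* of $q\in Q$ makes three choices. It selects disjoint *groups* of variables. It declares *local* some $t$-atoms whose variables lie in one group. For every other $t$-atom, it assigns a hub name to each end that lies in a group.

Group $j$ yields a piece $p_j$. It consists of the concept atoms and local atoms of the group, together with $U_h(y)$ for each first end $y$ named $h$, and $D_h(y')$ for each second end $y'$ named $h$.

The splitting is *realized* if there are real points $x_j$ for the groups, and real values for the ungrouped variables, such that:

- the atoms on ungrouped variables hold;
- some tile in $\Theta(x_j)$ has $p_j\in\Pi$, for each $j$;
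- $\hat y\le\hat y'$ for each remaining non-local atom $t(y,y')$.

Here $\hat y$ is $h(x_j)$ for an end in group $j$ named $h$, and is the value of $y$ for an ungrouped end.

**Definition 8.** A *mosaic* is a candidate that satisfies the following conditions.

**(M1)** On $R$, the relation $t$ is transitive, all shapes are admissible, and labels fit the shapes.

**(M2)** For each tile item $a$, all of $D[a]$ is strictly below all of $U[a]$. All hub shapes between $a$ and any item, including $a$ itself, are admissible.

**(M3)** For each tile item $(x,\kappa)$ and element $c$ of $\kappa$, there are real points $z_i$ for the outer demands $(c,i)$ such that $(c,z_i)$ has the shape of $\mu_{c,i}$ as its hub shape. Moreover, $z_i=z_j$ only if $\mu_{c,i}=\mu_{c,j}$, and $z_i\ne x$ if $\mu_{c,i}$ is strict.

**(M4)** For each $x\in R$ and $i\le m$, some admissible $\mu$ that satisfies $\varphi_i$ and starts with the 1-type of $x$ has one of these properties:

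- (a) it labels a pair $(x,y)$;
- (b) its shape is that of $2m$ unlabelled pairs $(x,y)$ of real points;
- (c) it is strict, and some tile of $\Theta(x)$ contains its second 1-type and has *self* in $D$ (if $\mu$ points up) or in $U$ (if $\mu$ points down).

**(M5)** No splitting of a CQ of $Q$ is realized.

A mosaic is *finitary* if $P$ is finite and every $\Theta(x)$ is ranked.

**Lemma 9.** *If there is a mosaic, there is a countermodel. If there is a finitary mosaic, there is a countermodel whose cliques have bounded size and whose strict chains have bounded length.*

*Proof.* For each demand $(x,i)$ met by (M4c), attach a tree to $x$. Start with the tile given there and add children by closedness. The domain consists of $R$ and the elements of these trees.

Keep $t$ on $R$ and within each tree. In addition, let $t$ hold from one node or real point to a different one whenever their items satisfy $\trianglelefteq$.

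By monotonicity of $U$ and $D$, a tree step before or after a $\trianglelefteq$-step can be absorbed into it. By (M2), two $\trianglelefteq$-steps compose, and no tile item satisfies $a\trianglelefteq a$. So $t$ is transitive and every tree node is a clique.

Pairs ordered within a tree have admissible shapes, because the set $\Pi$ of the root includes the profile of the tree. All other pairs have admissible shapes by (M1), (M2) or the definition of tiles.

Now assign 2-types. Use those given inside tiles and on labelled pairs. Use the chosen 2-types for child-mode demands, outer demands and (M4c). These assignments do not clash. Children are fresh, and the only tree elements used by a real point $x$ are strictly comparable elements of its own trees, which by (M3) do not use $x$.

Each demand met by (M4b) has a list of $2m$ unlabelled pairs. An unordered pair occurs in at most $2m$ lists, so Hall's condition holds. Hall's theorem for families of finite sets (Hall 1948) gives distinct representatives. Assign the required 2-types to them. Give every remaining pair an admissible 2-type of its shape. The result satisfies $\varphi$.

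Suppose some $q\in Q$ has a match. Group together the variables mapped into the same tree, and declare local the atoms that hold within a tree. Name the other ends by hubs that witness $\trianglelefteq$. Each resulting piece lies in the profile of its tree, and hence in $\Pi$ of the root. So the splitting is realized, contrary to (M5).

In the finitary case, cliques have size at most $\max(s,|P|)$. A strict chain visits each real clique at most once, and passes at most $2N$ nodes at a time by tree steps. Each time it enters and leaves a tree through hubs, it moves strictly up in the finite preorder $P$. Its length is therefore bounded. ∎

### 5.3 Bounding the Width of Mosaics

The *connection* of two distinct points records $\le$ in both directions, the hub names sending either point to the other, and the label, if any. A candidate has *width at most $K$* if its points can be linearly ordered so that every initial segment $X$ splits into at most $K$ classes with the following property: points in one class have the same connection to each point outside $X$.

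**Lemma 10.** *There is a doubly exponential $K$ such that, if a countermodel exists, then so does a mosaic of width at most $K$. If the countermodel is finite, the mosaic can be chosen finitary.*

*Proof.* Apply the Löwenheim–Skolem theorem, Fact A and Section 4.

*The mosaic.* The real points are the elements of the originals. The other points are the auxiliary ones. The preorder is reachability in $G$, with the elements of a clique equivalent.

For a real point $x$ of level $\ell$, the names in $H$ denote:

- $x$ itself;
- all auxiliary points;
- an element of each clique in $F$;
- an element of each marker of level $\ell+1$.

Spare names denote $x$.

Let $v$ be a node of a tree anchored at $x$. Let $U(v)$ name the hubs of $x$ reachable from $v$, and let $D(v)$ name those that reach $v$. The tile of $v$ records its clique, these two sets, the exact profile of its subtree, and the 2-types and modes of its targets. In the finite case, its rank is the number of nodes on a longest ascending tree path ending in $v$. Let $\Theta(x)$ be the set of these tiles. It is closed, and it is ranked in the finite case.

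Every link that enters or leaves a tree anchored at $x$ has its other end at a hub of $x$, up to cliques. So comparability in $\mathcal J$ is exactly what tree paths and $\trianglelefteq$ give.

Conditions (M1)–(M3) now follow from Lemma 5. For (M2), note that two copies with dependent 1-types are joined through an auxiliary point, which is a hub of both anchors. For (M3), the strictly comparable outer targets of a copy lie in $F$ or in markers of the next level, and its anchor lies in neither.

A realized splitting would give a match in $\mathcal J$, because the profiles are exact. So (M5) holds.

Call a pair of real points *dense* if it belongs to a product of two disjoint sets of $2m$ real points, all of whose pairs have the same shape. Label a pair of real points with its assigned 2-type if one point is a target of the other and the pair is not dense. A demand with a real target then satisfies (M4a) or (M4b). A demand whose target is in a child satisfies (M4c).

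*The layout.* Fix a linear extension of the order of $\mathcal I$. List the auxiliary points first. Then list the originals by level, and within each level by the linear extension. Keep the elements of each clique together.

Let $X$ be a proper initial segment, and let $\ell$ be the least level of a real point outside $X$. Let $\hat X$ consist of $X$ and the trees anchored in $X$. Call a point *special* if it is auxiliary, or lies in one of the following:

- a clique of $F$;
- a marker of level $\ell$ or $\ell+1$;
- the clique split by $X$, if there is one.

There are exponentially many special points.

Regard links as joining elements, and add links inside cliques. A *rectangle* is a product of two sets all of whose pairs are links. We claim that exponentially many rectangles cover the links that cross the boundary of $\hat X$.

Each crossing link has a special end or is of kind (L1). For (L3), this holds because a crossing link must join levels $\ell-1$ and $\ell$, or levels $\ell$ and $\ell+1$. The links at one special point are covered by two rectangles.

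For (L1), let $X_0$ be the set of originals contained in $X$. Then $X_0=L_{\ell-1}\cup(L_\ell\cap\Delta)$ for a downward closed set $\Delta$, where $L_{-1}=\emptyset$. By (2), membership in $X_0$ changes at most $e$ times along any chain, for some exponential $e$.

Fix dependent $\alpha,\beta$. For $A\in X_0$ containing $\alpha$, let $O(A)$ be the set of cliques outside $X_0$ that contain $\beta$ and lie above $A$. If $B\in O(A)\setminus O(A')$, then $A<B<A'$. So the sets $O(A)$ are nested.

A sequence $O(A_1)\supsetneq\dots\supsetneq O(A_j)\neq\emptyset$ gives a chain $A_1<B_1<\dots<A_j<B_j$ that alternates between $X_0$ and its complement. Thus $2j-1\le e$. Each value of $O$ contributes one rectangle. Links entering $X_0$ are treated symmetrically, and the claim follows.

*Counting classes.* Let $x$ and $z$ be points on opposite sides of $X$. Then $x\le z$ if and only if, for one of the rectangles, $x$ reaches its source side and its target side reaches $z$. So the order across the boundary is determined by exponentially many bits per point. After refining by 1-types, we have doubly exponentially many *order classes* on each side.

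If $(x,h(x))$ crosses the boundary, then $h(x)$ is special. So the crossing hub names of a non-special point are determined by a partial function from $H$ to the special points. There are doubly exponentially many such functions.

Finally, let $E$ be the union of the order classes of real points that have fewer than $2m$ members. A crossing pair of real points with neither end in $E$ is dense, and hence unlabelled.

Give a separate class to each special point, each point of $E$, and each target of a point of $E$. For any other point $x$, the labelled crossing pairs at $x$ lead to its own targets in $E$. There are at most $m$ of these. Recording them with their labels leaves the number of classes doubly exponential. ∎

### 5.4 From Bounded Height to Finite Models

**Lemma 11.** *If there is a countermodel whose cliques have bounded size and whose strict chains have bounded length, then there is a finite countermodel.*

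*Proof.* Use the notions of Section 4.1 in this countermodel. Number the elements of each clique. Colour each clique by its numbered isomorphism type and its height in the order. For a free clique, also record its sets $\mathrm{Low}_\alpha$. Give each non-free clique a colour of its own.

There are finitely many colours. Indeed, the non-free cliques lie in finitely many finite chains, and by (1) each $\mathrm{Low}_\alpha$ takes finitely many values. If two different colours contain dependent 1-types, one in each, then all cliques of one colour lie below all cliques of the other. Call the two colours, in that order, a *forced pair*.

Form a graph on the cliques. For each demand whose witness lies in another clique, add an edge labelled by the numbers of the two elements and their 2-type. This graph satisfies an $\mathcal{ALCO}$ KB stating that:

- every node has exactly one colour, and non-free colours are nominals;
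- edge labels are admissible, do not contain $t$ in both directions, and fit the colours at both ends;
- strict labels agree with the heights;
- every demand is met inside its clique or by an outgoing edge.

In any model of this KB, define $<$ as the transitive closure of the forced pairs and of the strict edges, directed as their labels point. Each such step increases the height, so $<$ is definable by a UCQ. Expanding nodes into their cliques gives a structure for $t$ and the concept names.

Each of the following is therefore expressible by a UCQ:

- a loop edge;
- two edges that give different 2-types to the same pair of elements;
- an edge labelled as incomparable between comparable nodes;
- nodes $A<B$ whose colours never occur in this order in the given countermodel;
- a match of $Q$ in the expansion.

None of them occurs in our graph, because its order is contained in the order of the countermodel. By Fact C, some finite model of the KB avoids them all.

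In its expansion, the edge labels fit the shapes and do not clash. Comparable pairs have shapes that occur in the countermodel. So do incomparable pairs, since their 1-types are not dependent. Assign admissible 2-types to the pairs that have none yet. This gives a finite countermodel. ∎

### 5.5 Searching for Mosaics

We encode candidates of width at most $K$ by *words*, that is, labelled linear orders. Each position $p$ carries:

- a mark saying whether it is a point;
- the unary data of a point, including the tiles in $\Theta(p)$ and the names $h$ with $h(p)=p$;
- a number $\nu_p\le K$;
- a map $g_p$ on $\{1,\dots,K\}$ with $g_p(j)\le j$;
- a table $\tau_p$ from $\{1,\dots,K\}$ to connections.

Doubly exponentially many propositions suffice for this.

A word is *proper* if, for every position and every $j$, the later positions with $g(j)\ne j$ have a first member whenever there are any. Properness is expressible using $\mathsf U$.

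Let $p$ precede $p'$ in a proper word. Start with $\nu_p$ and apply the maps $g$ at the positions strictly between $p$ and $p'$. The number changes fewer than $K$ times, so the result $j$ is well defined. The connection of $(p,p')$ is declared to be $\tau_{p'}(j)$.

**Lemma 12.** *Every candidate of width at most $K$ is represented by the marked positions of a proper word. The word can be chosen finite if the candidate is finite.*

*Proof.* First take finitely many points $x_1,\dots,x_l$, in layout order. After position $p$, partition $x_1,\dots,x_p$ by their connections to the later points. There are at most $K$ classes. Number them in the order of their first members. As $p$ advances, classes of old points can only merge, so their numbers never increase. This defines $\nu_p$, $g_p$ and $\tau_p$.

For the general case, note that properness and the connection of two positions are first-order definable in a word. Introduce a constant for each point. State that the word is proper, and that the constants have the required order, unary data and connections. Every finite subset of these statements is satisfiable, by the finite case. Take a model by compactness, and mark exactly the positions named by constants. ∎

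A *diagram* on distinct variables $x,y_1,\dots,y_k$ fixes their order in the word, the connection of every pair, and a propositional condition on each variable.

**Lemma 13.** *Over proper words, the property "there are marked $y_1,\dots,y_k$ that form a given diagram with $x$" is expressed at $x$ by a temporal formula. The number of its distinct subformulas is polynomial in $K^{k+1}$, $k$ and the size of the diagram.*

*Proof.* Consider an automaton that reads the word and places the variables in the given order. Its state is the list of current numbers of the variables placed so far.

At each position $p$, it applies $g_p$ to this list. It may also place the next variable at $p$. To do so, it checks the mark and the propositional condition, checks the connections by applying $\tau_p$ to the old numbers, and appends $\nu_p$.

Every change of state lengthens the list or decreases a number. So the state graph is acyclic apart from loops. Let $\mathrm{Stay}_a$ and $\mathrm{Go}_{a,b}$, for $a\ne b$, be the propositional conditions for a loop and for a change of state. Define
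$$\mathrm{Past}_b=\mathrm{Stay}_b\ \mathsf S\ \bigvee_a(\mathrm{Past}_a\wedge\mathrm{Go}_{a,b}),\qquad \mathrm{Fut}_a=\mathrm{Stay}_a\ \mathsf U\ \bigvee_b(\mathrm{Go}_{a,b}\wedge\mathrm{Fut}_b).$$
The base cases are $\mathrm{Past}=\top$ for the empty list and $\mathrm{Fut}=\top$ for complete lists. By acyclicity, the recursion is well founded.

The formula $\mathrm{Past}_a$ says that state $a$ can be reached just before the current position. The formula $\mathrm{Fut}_b$ says that a run can be completed from state $b$ just after it. The required formula is the disjunction of $\mathrm{Past}_a\wedge\mathrm{Go}_{a,b}\wedge\mathrm{Fut}_b$ over the transitions that place $x$. ∎

### 5.6 Wrapping Up

*Proof of Theorem 1.* The lower bound is Theorem 3.

By Lemmas 6, 9 and 10, non-entailment amounts to the existence of a mosaic of width at most $K$. Adding Lemma 11, finite non-entailment amounts to the existence of a finitary one. By Lemma 12, it suffices to look for a proper word, or a finite word, whose marked positions form such a mosaic.

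Closedness and rankedness of $\Theta(x)$ are propositional conditions of doubly exponential size. Indeed, a tile has at most $sm$ children, so we can list all permitted tuples of children for each tile.

Nonemptiness of $R$ is a simple temporal condition. The other conditions on candidates, together with (M1)–(M5), form a doubly exponential conjunction. It is indexed by tiles, pairs of tiles, demands and splittings. Each conjunct says that every marked $x$ satisfies a Boolean combination of propositional conditions and statements $\exists\bar y\,\psi$, with $\psi$ quantifier-free.

Each such statement has at most $2|H|+2m+O(\|Q\|)$ variables. For example, (M3) quantifies over the hubs of $x$ and at most $m$ witnesses. Split $\psi$ into cases according to equalities, order, 1-types and connections. This gives doubly exponentially many diagrams, each with exponentially many variables.

Lemma 13 turns each diagram into a temporal formula with doubly exponentially many subformulas. Name the subformulas by fresh propositions. We obtain, in doubly exponential time, one temporal formula that is satisfiable exactly when the required word exists. Fact B decides this in doubly exponential space. ∎

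## 6 Conclusions

Cycles over a transitive role can be queried effectively even when the ontology negates roles freely and forces elements to be comparable or incomparable. The complexity is 2ExpSpace over arbitrary and over finite models, the same as without a query. A second transitive role in the ontology, or one other atom on a query cycle, leads to undecidability.

Theorem 1 does not subsume the coNExpTime bound of Ibáñez-García et al. (2025), which allows cycles through non-transitive roles. By Theorem 2, such cycles cannot be allowed in general for $\mathrm{FO}^2[t]$. We have not determined which individual mixed cycles remain decidable, nor the data complexity of the problems in Theorem 1.

## References

- Bárány, V.; Gottlob, G.; and Otto, M. 2014. Querying the guarded fragment. *Logical Methods in Computer Science* 10(2).
- Calvanese, D.; Eiter, T.; and Ortiz, M. 2009. Regular path queries in expressive description logics with nominals. In *IJCAI*.
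- Danielski, D.; and Kieroński, E. 2019. Finite satisfiability of unary negation fragment with transitivity. In *MFCS*.
- Feller, T.; Lyon, T.; Ostropolski-Nalewaja, P.; and Rudolph, S. 2023. Finite-cliquewidth sets of existential rules. In *ICDT*.
- Grädel, E.; Kolaitis, P.; and Vardi, M. 1997. On the decision problem for two-variable first-order logic. *Bulletin of Symbolic Logic* 3(1).
- Gurevich, Y.; and Koryakov, I. 1972. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13.
- Hall, M. 1948. Distinct representatives of subsets. *Bulletin of the AMS* 54.
- Ibáñez-García, Y.; Jung, J. C.; Michielini, V.; and Murlak, F. 2025. Revisiting conjunctive query entailment for $\mathcal S$. arXiv preprint.
- Kieroński, E. 2005. Results on the guarded fragment with equivalence or transitive relations. In *CSL*.
- Lutz, C.; Sattler, U.; and Wolter, F. 2001. Modal logic and the two-variable fragment. In *CSL*.
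- Pratt-Hartmann, I. 2018. Finite satisfiability for two-variable, first-order logic with one transitive relation is decidable. *Mathematical Logic Quarterly* 64(3).
- Rabinovich, A. 2012. Temporal logics over linear time domains are in PSPACE. *Information and Computation* 210.
- Rosati, R. 2007. The limits of querying ontologies. In *ICDT*.
- *Satisfiability in two-variable logic with transitivity and transitive closure.* 2026. arXiv:2612.26503.
- Sistla, A. P.; and Clarke, E. M. 1985. The complexity of propositional linear temporal logics. *Journal of the ACM* 32(3).
- Szwast, W.; and Tendera, L. 2019. On the satisfiability problem for fragments of two-variable logic with one transitive relation. *Journal of Logic and Computation* 29(6). arXiv:1804.09447.
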